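\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\RSD}{RSD}
\DeclareMathOperator{\rank}{rank}
\newcommand{\one}{\mathbf{1}}

\title{Strategy-proof and ex-post efficient object allocation can use preference intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible objects by lottery to expected utility maximizers. We construct rules that respond to preference intensities and satisfy \textsl{strategy-proofness}, \textsl{ex-post efficiency}, and \textsl{equal treatment of equals}. Consequently, in the cardinal model of \citet{zhou1990}, these properties characterize Random Serial Dictatorship (RSD) only if there are at most two agents or there is a single object. One of our rules makes every agent better off than RSD whenever agents share a ranking but differ in their intensities. Another raises the interim utility of every type in every balanced market with at least three agents and independent uniform utilities. Finally, for all markets except balanced ones with six or more agents, we determine whether a \textsl{strategy-proof} rule can dominate RSD.
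\end{abstract}

\section{Introduction}\label{sec:intro}

We study the allocation of $m$ indivisible objects to $n$ agents who each need one object, cannot make payments, and evaluate lotteries by expected utility \citep{hylland1979,zhou1990}. The standard rule for such problems is \emph{Random Serial Dictatorship} (RSD): the agents are put in a uniformly random order and pick objects one after the other.\medskip

RSD uses only the agents' rankings. If three agents rank three objects alike, each receives each object with probability $1/3$. This is so even if one agent finds the middle object almost as good as the best and another finds it almost as bad as the worst, although these two would both gain from trading probabilities. \citet{zhou1990} shows that some loss of this kind is unavoidable: with three or more agents, \textsl{strategy-proofness}, \textsl{equal treatment of equals}, and \textsl{ex-ante efficiency} are incompatible. RSD satisfies the first two properties and the weaker requirement of \textsl{ex-post efficiency}. This leads to two questions. Is RSD the only rule with these three properties? And, as Zhou asked, is it optimal among such rules?\medskip

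Both questions have been studied in depth for \emph{ordinal} rules, which use only rankings. Among these, RSD is unique when $n=m=3$ \citep{bogomolnaia2001} but not when $n,m\geq5$ \citep{basteck2025}. \citet{benzaquen2026} complete the classification: for $n,m\geq2$, uniqueness holds exactly when $n\leq3$ or $n=m=4$. As to optimality, RSD can be dominated if agents have outside options \citep{erdil2014}, and also in most markets with $n\neq m$ \citep{benzaquen2026,csaji2026}. In \emph{balanced} markets, where $n=m$, \citet{basteck2025} rule out improvements that satisfy an additional invariance property, and \citet{csaji2026} give a computer-assisted proof that no ordinal rule with the three properties dominates RSD when $n=m=5$.\medskip

In Zhou's model, however, rules may use intensities, so these uniqueness and optimality results do not settle his setting. There are reasons to expect that intensities make no difference. In voting, \textsl{strategy-proofness} and unanimity force a rule to ignore them \citep{hylland1980,dutta2007}. Similar conclusions hold under a uniform continuity condition \citep{ehlers2020} and, for three-agent allocation problems, under \textsl{ex-ante efficiency}, non-bossiness, and a weak form of continuity \citep{heo2025}. The allocation rules that do use intensities give up one of our properties. The rules of \citet{filos2014} and \citet{abebe2020} are not \textsl{ex-post efficient}. The pseudo-market of \citet{hylland1979} is not \textsl{strategy-proof}, and neither is the Boston mechanism, whose equilibria improve on RSD when agents share a ranking \citep{abdulkadiroglu2011}.\medskip

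Our main contribution is a class of rules that use intensities and keep all three properties (Theorem~\ref{th:menu}). One agent is drawn at random and the others are put in a random order. The drawn agent's report then selects, from a fixed menu, a lottery over her own position in that order. For instance, she may exchange a chance of being first or last for a chance of being in the middle. Her selection depends on what the others would pick, so they can influence it. We show that under a simple bound on the menu they never gain from doing so. This answers the uniqueness question in Zhou's model for all market sizes (Corollary~\ref{cor:unique}).\medskip

The new rules improve on RSD in two senses (Theorem~\ref{th:welfare}). First, one of them is better than RSD for every agent at every profile at which agents share a ranking but differ in their intensities. This requires no prior, and truth-telling remains dominant on the whole domain. Second, in every balanced market with at least three agents and independent uniform utilities, one of them gives every type a strictly higher interim utility. Thus, for this prior, Zhou's question has a negative answer in the interim sense.\medskip

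We then ask whether intensities permit an improvement at \emph{all} profiles (Theorem~\ref{th:dom}). With three agents and two objects they do, although RSD is the unique ordinal rule there. With at most three agents and enough objects, and in balanced markets with at most five agents, they do not. For five agents, this extends the theorem of \citet{csaji2026} to all \textsl{strategy-proof} rules, ordinal or not, with a proof that needs no computer. We do not settle this last question for balanced markets with six or more agents.\medskip

Section~\ref{sec:model} presents the model and Section~\ref{sec:results} the three theorems. Section~\ref{sec:previous} combines them with earlier results to classify markets, and Section~\ref{sec:conclusion} concludes. The five-agent case is completed in Appendix~\ref{app:five}.

\section{The model, rules, and properties}\label{sec:model}

Let $N=\{1,\ldots,n\}$ be a set of \emph{agents} and $O$ a set of $m$ \emph{objects}. A \emph{matching} assigns $\min\{n,m\}$ objects to distinct agents and the \emph{null object} $\varnothing$ to any remaining agents. Let $O^+=O\cup\{\varnothing\}$ if $n>m$, and $O^+=O$ otherwise.\medskip

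A \emph{utility function} is an injective map $u_i:O^+\to\mathbb R$ that, if $n>m$, is smallest at $\varnothing$.\footnote{As in the ordinal literature cited above, we exclude ties between objects.} It induces a \emph{ranking}, whose first element is agent $i$'s \emph{top}. An \emph{upper set} of $u_i$ is a nonempty set $U\subseteq O$ whose elements are ranked above all elements outside $U$. Two utility functions are \emph{equivalent} if one is a positive affine transformation of the other. A \emph{profile} is a list $u=(u_i)_{i\in N}$ of utility functions.\medskip

A \emph{rule} $\varphi$ maps each profile to a lottery over matchings. We write $\varphi_i(u)$ for the resulting distribution of agent $i$'s allotment, $\varphi_i(u)(U)$ for the probability that this allotment lies in $U$, and $u_i\cdot\varphi_i(u)$ for her expected utility. We identify rules that give each agent the same distribution at each profile. A rule is \emph{ordinal} if it depends only on the rankings.\medskip

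In the \emph{Serial Dictatorship} for a given order, each agent in turn takes her best remaining object, or $\varnothing$ if none remains. Its outcome is Pareto efficient. The rule $\RSD$ draws the order uniformly at random. It has the following three properties.

\begin{definition}[\textbf{Strategy-proofness}]\ \\
A rule $\varphi$ is \textit{strategy-proof} if $u_i\cdot\varphi_i(u)\geq u_i\cdot\varphi_i(u_i',u_{-i})$ for each profile $u$, each agent $i$, and each utility function $u_i'$.
\end{definition}

\begin{definition}[\textbf{Ex-post efficiency}]\ \\
A rule $\varphi$ is \textit{ex-post efficient} if, at each profile, it selects only Pareto efficient matchings with positive probability.
\end{definition}

\begin{definition}[\textbf{Equal treatment of equals}]\ \\
A rule $\varphi$ satisfies \textit{equal treatment of equals} if $\varphi_i(u)=\varphi_j(u)$ whenever $u_i$ and $u_j$ are equivalent.
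\end{definition}

We compare rules in two ways.

\begin{definition}[\textbf{Domination}]\ \\
A rule $\varphi$ \textit{dominates} RSD if $u_i\cdot\varphi_i(u)\geq u_i\cdot\RSD_i(u)$ for each profile $u$ and each agent $i$, with at least one strict inequality.
\end{definition}

\begin{definition}[\textbf{Interim utility}]\ \\
Suppose that utility functions are drawn independently from a common prior. The \textit{interim utility} of agent $i$ of type $u_i$ under $\varphi$ is the expectation of $u_i\cdot\varphi_i(u_i,u_{-i})$ over $u_{-i}$.
\end{definition}

We will use one elementary consequence of \textsl{strategy-proofness}. Let $\one_U$ be the indicator function of $U$, and let $|w|=\max w-\min w$. If $u_i=w+S\one_U$ is a utility function and $S>0$, then for each report $u_i'$,
\begin{equation}\label{eq:estimate}
\varphi_i(u_i,u_{-i})(U)\ \geq\ \varphi_i(u_i',u_{-i})(U)-|w|/S.
\end{equation}

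\section{Main results}\label{sec:results}

A \emph{menu} is a nonempty compact set $P$ of probability vectors $p=(p_1,\ldots,p_n)$ over the positions $1,\ldots,n$ such that
\begin{equation}\label{eq:menu}
\sum_{t=1}^{n-1}\ \max_{p\in P}\,p_t\ \leq\ 1.
\end{equation}

\begin{definition}[\textbf{Menu Serial Dictatorship}]\ \\
The \textit{Menu Serial Dictatorship} with menu $P$ works as follows.
\begin{enumerate}
\item Draw an agent $i$, the \emph{chooser}, and an order $j_1,\ldots,j_{n-1}$ of the other agents, uniformly at random.
\item As a trial, run the Serial Dictatorship for $j_1,\ldots,j_{n-1}$ without $i$. For $t=1,\ldots,n$, let $A_t\subseteq O$ be the set of objects left after the first $t-1$ agents. Let $w_t$ be $i$'s utility for her best object in $A_t$, or $u_i(\varnothing)$ if $A_t$ is empty.
\item Select the $p\in P$ that maximizes $\sum_t p_tw_t$. In case of a tie, select the lexicographically largest maximizer.
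\item Draw a position $t$ according to $p$, insert $i$ into the order at position $t$, and run the Serial Dictatorship for the resulting order.
\end{enumerate}
\end{definition}

If $P$ is a singleton, the final order is uniformly distributed and the rule is RSD. Letting the order depend on the reports is also the device behind the ordinal rules of \citet{csaji2026}. There, two agents compete for the last object. Here, an agent trades off different positions according to her intensities.

\begin{theorem}[\textbf{Properties of Menu Serial Dictatorships}]\label{th:menu}\ \\
Each Menu Serial Dictatorship satisfies \textsl{strategy-proofness}, \textsl{ex-post efficiency}, and \textsl{equal treatment of equals}.
\end{theorem}

\begin{proof}[\textbf{Proof}]
Each outcome is that of a Serial Dictatorship, so the rule is \textsl{ex-post efficient}. The rule is symmetric in the agents and is unchanged when a utility function is replaced by an equivalent one. This gives \textsl{equal treatment of equals}. We prove \textsl{strategy-proofness} conditionally on each draw of $i$ and $j_1,\ldots,j_{n-1}$.\medskip

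The chooser's report does not affect the sets $A_t$, and at position $t$ she receives her reported best object in $A_t$. With $w$ computed from her true utility function, the truth gives her $\max_{p\in P}\sum_tp_tw_t$. Any other report gives her at most $\sum_tp_t'w_t$ for some $p'\in P$. So she cannot gain.\medskip

Now consider agent $j_r$. If $A_r$ is empty, she receives $\varnothing$ whatever she reports, so assume that it is not. If the chooser is inserted at a position $t>r$, then $j_r$ picks from $A_r$. Otherwise, exactly one object is missing.

\begin{observation}\label{obs:missing}
Let $t\leq r$ and $A_r\neq\emptyset$. If the chooser is inserted at position $t$, then $j_r$ picks from $A_r\setminus\{e_t\}$ for some $e_t\in A_r$ that does not depend on the reports of $j_r,\ldots,j_{n-1}$.
\end{observation}

\begin{proof}[Proof of Observation~\ref{obs:missing}]
Fix $t$ and use induction on $r$. For $r=t$, the missing object is the chooser's pick. Suppose that $j_r$ picks from $A_r\setminus\{e\}$ and that $A_{r+1}\neq\emptyset$. Let $x$ and $y$ be her best and second-best objects in $A_r$, so that $A_{r+1}=A_r\setminus\{x\}$. If $x\neq e$, she takes $x$ and leaves $A_{r+1}\setminus\{e\}$. If $x=e$, she takes $y$ and leaves $A_{r+1}\setminus\{y\}$.
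\end{proof}

Fix the reports of all agents other than $j_r$, and let $x$ be her reported best object in $A_r$. The sets $A_1,\ldots,A_n$ depend on her report only through $x$. Hence, so does the selected vector, which we denote by $p(x)$. By Observation~\ref{obs:missing}, she receives $x$ except with probability
\[
c(x)=\sum_{t\leq r:\ e_t=x}p_t(x).
\]
With probability $c(x)$ she receives her reported second-best object in $A_r$, or $\varnothing$ if there is none. For $x\neq z$, the sums defining $c(x)$ and $c(z)$ run over disjoint sets of positions. Thus, by \eqref{eq:menu},
\[
c(x)+c(z)\leq1.
\]

If $|A_r|=1$, her report is irrelevant. Otherwise, let $x$ and $y$ be her true best and second-best objects in $A_r$. The truth gives her $x$ with probability $1-c(x)$ and $y$ otherwise. Any report with $x$ first in $A_r$ gives her $x$ with the same probability. Any report with $z\neq x$ first in $A_r$ gives her $x$ with probability at most $c(z)\leq1-c(x)$. Since no outcome other than $x$ is better than $y$, she cannot gain.
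\end{proof}

We next show that suitable menus improve on RSD. For the second part of the theorem, consider a prior that is invariant under relabeling the objects. Take any three objects, rescale an agent's utilities for them to $1>\theta>0$, and let $F$ be the distribution function of $\theta$. By invariance, her ranking of the three objects is uniform and independent of $\theta$.

\begin{theorem}[\textbf{Welfare gains from intensities}]\label{th:welfare}\ 
\begin{itemize}
\item[\textbf{\emph{(a)}}] Let $n\geq3$ and $m\geq2$. There is a Menu Serial Dictatorship with the following property. Suppose that all agents have the ranking $o_1,o_2,\ldots$, where $o_t=\varnothing$ for $t>m$. Then every agent is strictly better off than under RSD, unless all utility functions are equivalent on $\{o_1,\ldots,o_n\}$, in which case the two rules agree. In particular, this rule is not ordinal.
\item[\textbf{\emph{(b)}}] Let $n=m\geq3$, and let the prior be invariant under relabeling the objects. Suppose that, for some $\tau\in(0,1)$,
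\begin{equation}\label{eq:prior}
F(\tau)\,(2-4\tau+3\tau^2)>\tau.
\end{equation}
Then some Menu Serial Dictatorship gives every type of every agent a strictly higher interim utility than RSD.
\end{itemize}
\end{theorem}

If the utilities of the objects are independent and uniform on an interval, then $F(\tau)=\tau$ and \eqref{eq:prior} holds for $\tau=1/4$. More generally, \eqref{eq:prior} holds for small $\tau$ whenever $F'(0)>1/2$.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:welfare}, Case~(a)}]\ \\
Let $P$ consist of the probability vectors within Euclidean distance $1/n^2$ of $(1/n,\ldots,1/n)$. It is a menu because $(n-1)(1/n+1/n^2)<1$.

At a common ranking, the agent in position $t$ receives $o_t$. Hence, when agent $i$ is the chooser, her vector of utilities is $w^i=(u_i(o_1),\ldots,u_i(o_n))$, whatever the order of the others. Let $\widehat w^i$ be obtained from $w^i$ by subtracting its mean and scaling to unit length. Her unique maximizer is
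\[
p^i=(1/n,\ldots,1/n)+\widehat w^i/n^2 .
\]
When another agent $l$ is the chooser, $i$ has position $t$ with probability $(1-p^l_t)/(n-1)$. Overall, she has position $t$ with probability\footnote{At a common ranking, the rule therefore has the pairwise exchange form that \citet{shende2023} study for ordinal rules.}
\[
\frac1n+\frac1{n(n-1)}\sum_{l\neq i}\,(p^i_t-p^l_t).
\]
Her gain over RSD is thus a positive multiple of $\sum_{l\neq i}w^i\cdot(p^i-p^l)$. Each term is nonnegative, and it is positive unless $\widehat w^l=\widehat w^i$. If the vectors $\widehat w^l$ are not all equal, then every agent has a positive term. If they are all equal, the positions are uniform, as under RSD. Both cases occur for each ranking, since $\{o_1,\ldots,o_n\}$ has at least three elements.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:welfare}, Case~(b)}]\ \\
Let $P=\{p,q\}$, where both vectors are supported on the last three positions and there equal
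\[
p=\left(\tfrac12,0,\tfrac12\right),\qquad q=p+\tfrac12\,(-\tau,\,1,\,\tau-1).
\]
Condition \eqref{eq:menu} holds, and ties are broken in favor of $p$. If $p$ were always selected, the rule would be RSD. So we only need to compute the effect of switching from $p$ to $q$.

The switch affects only the chooser $i$ and the agents $j=j_{n-2}$ and $k=j_{n-1}$, who share the three objects in $M=A_{n-2}$. Let $x$ and $y$ be the trial picks of $j$ and $k$, and let $z$ be the third object. Let $\theta_i$ be the chooser's rescaled middle utility on $M$.
\begin{itemize}
\item If the chooser ranks $M$ as $x,y,z$, the three positions give her $x,y,z$. She switches if and only if $\theta_i>\tau$. The switch lowers the probability that $j$ loses $x$ by $\tau/2$. It raises the probability that $k$ receives $z$ instead of $y$ by $(1-\tau)/2$ if $j$ ranks $y$ above $z$, and by $1/2$ otherwise.
\item If she ranks $y$ first in $M$, the positions give her $y,y,z$, and she switches. This does not affect $j$. It raises the probability that $k$ receives $z$ instead of $y$ by $(1-\tau)/2$.
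\item Otherwise, the positions give her $x,z,z$ or $z,z,z$, and she does not switch.
\end{itemize}

Fix an agent and her type. She has each of the roles $i,j,k$ with probability $1/n$. The set $M$ has the same distribution in these three cases and is independent of the types of the two agents in the other roles. Condition on $M$, rescale her utilities on $M$ to $1>\theta>0$, and write $\pi=1-F(\tau)$.

As the chooser, she faces a uniformly random arrangement $(x,y,z)$ of $M$. Her expected gain is
\[
\tfrac1{12}\left[\max\{\theta-\tau,0\}+(1-\tau)+(1-\tau)(1-\theta)\right].
\]
In role $j$, her expected gain is $\frac1{12}\,\pi\tau(1-\theta)$. In role $k$, the object $x$ is uniform on $M$, so her utility difference between $y$ and $z$ has mean $[\theta+1+(1-\theta)]/3=2/3$. Given $x$, agent $j$ ranks $y$ above $z$ with probability $1/2$. Her expected loss in role $k$ is therefore
\[
\tfrac1{12}\cdot\tfrac23\left[\pi(1-\tau/2)+2(1-\tau)\right].
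\]
The three effects add up to $J(\theta)/12$, where
\[
J(\theta)=\max\{\theta-\tau,0\}+(1-\tau)\left(\tfrac23-\theta\right)+\pi\tau(1-\theta)-\tfrac13\pi(2-\tau).
\]
The slope of $J$ is $-(1-\tau)-\pi\tau<0$ below $\tau$ and $\tau(1-\pi)\geq0$ above $\tau$. Hence, for each $\theta$,
\[
3J(\theta)\ \geq\ 3J(\tau)\ =\ F(\tau)\,(2-4\tau+3\tau^2)-\tau\ >\ 0.
\]
Her net gain is thus positive for each $M$, and so is its expectation.
\end{proof}

Theorem~\ref{th:welfare} leaves room for losses at individual profiles. Our third result shows that whether such losses can be avoided depends on the market.

\begin{theorem}[\textbf{Dominating RSD with intensities}]\label{th:dom}\ 
\begin{itemize}
\item[\textbf{\emph{(a)}}] If $n=3$ and $m=2$, then RSD is dominated by a rule that satisfies \textsl{strategy-proofness}, \textsl{ex-post efficiency}, and \textsl{equal treatment of equals}.
\item[\textbf{\emph{(b)}}] If $n\leq3$ and $m\geq n$, or if $n=m\leq5$, then no \textsl{strategy-proof} rule dominates RSD.
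\end{itemize}
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:dom}, Case~(a)}]\ \\
Rescale each agent's utilities for her top, her second object, and $\varnothing$ to $1>\theta>0$. Call her \emph{flexible} if $\theta>1/2$ and \emph{picky} otherwise. Let $\varphi$ agree with RSD except when exactly one agent $i$ is flexible and the two picky agents have different tops. In that case, let $a$ be $i$'s top, $j$ the picky agent with top $a$, and $k$ the picky agent with the other top $b$. Change the probabilities of the four Serial Dictatorship outcomes as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
allotments of $(i,j,k)$ & $(a,\varnothing,b)$ & $(\varnothing,a,b)$ & $(a,b,\varnothing)$ & $(b,a,\varnothing)$\\
\midrule
RSD & $1/3$ & $1/3$ & $1/6$ & $1/6$\\
$\varphi$ & $5/12$ & $1/4$ & $0$ & $1/3$\\
\bottomrule
\end{tabular}
\end{center}
Under RSD, both $i$ and $j$ receive $(a,b)$ with probabilities $(1/2,1/6)$. Under $\varphi$, these become $(5/12,1/3)$ for $i$ and $(7/12,0)$ for $j$. Thus $i$ gains $(2\theta_i-1)/12>0$, agent $j$ gains $(1-2\theta_j)/12\geq0$, and $k$ is unaffected. So $\varphi$ dominates RSD. It is \textsl{ex-post efficient}, and by symmetry it satisfies \textsl{equal treatment of equals}.

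For \textsl{strategy-proofness}, fix an agent and the reports of the other two. If these two have the same top or are both flexible, each of her reports yields its RSD distribution. Two cases remain, and in both the other agents have different tops.

If both are picky, she obtains her reported first and second objects with probabilities $(5/12,1/3)$ when reporting to be flexible, and $(1/2,1/6)$ otherwise. Both vectors favor the reported top, so she should report her true top. She then strictly prefers the first vector exactly when she is flexible.

If one is flexible with top $a$ and the other is picky with top $b$, her options for $(a,b)$ are $(7/12,0)$, $(1/2,1/6)$, and $(1/6,1/2)$. These are, respectively, the truthful outcomes of a picky agent with top $a$, a flexible agent with top $a$, and an agent with top $b$. Each is a best option for the agent concerned.
\end{proof}

For Case~(b), we repeatedly change the report of an agent who gains, in such a way that she still gains. \citet{erdil2014} and \citet{basteck2025} argue in this way for ordinal rules. With intensities there is an additional difficulty: an agent may accept a lower probability for one of her upper sets in return for a higher probability for another.

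\begin{proof}[\textbf{Proof of Theorem~\ref{th:dom}, Case~(b)}]\ \\
Let $m\geq n$, and let $\varphi$ be a \textsl{strategy-proof} rule that gives each agent at least her RSD utility at each profile. Write $D_i=\varphi_i(u)-\RSD_i(u)$, with entries $D_{io}$, and $D_i(U)=\sum_{o\in U}D_{io}$. Agent $i$ is \emph{active} at $u$ if $D_i\neq0$, and $u$ is \emph{active} if some agent is. We show that no profile is active.

RSD assigns each agent's top to someone with probability one. Hence,
\begin{equation}\label{eq:columns}
\sum_iD_{io}\leq0\ \text{ if $o$ is a top,}\qquad\text{and}\qquad\sum_iD_{io}=0\ \text{ for all $o$ if $n=m$.}
\end{equation}

Given $u_{-i}$, let $r_i(U)$ be the probability under RSD that some object of $U$ remains at $i$'s turn. This is her RSD probability of $U$ for each report that has $U$ as an upper set. Call $U$ \emph{improvable} for $i$ if $\varphi_i(u_i',u_{-i})(U)>r_i(U)$ for some $u_i'$. This notion does not depend on $i$'s own report.

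\begin{observation}\label{obs:basic}\ 
\begin{itemize}
\item[(i)] If an upper set $U$ of $u_i$ is not improvable, then $D_i(U)\leq0$. Each active agent has an improvable upper set $U$ with $D_i(U)>0$.
\item[(ii)] If $U$ is improvable, then for each ranking with upper set $U$, agent $i$ has a report with that ranking at which $D_i(U)>0$. In particular, she can make any object of $U$ her top and be active.
\item[(iii)] If each object outside $U$ is the top of another agent, then $r_i(U)=1$. Hence, $U$ is not improvable, and if $U$ is an upper set of $u_i$, then $D_{io}\geq0$ for each $o\notin U$.
\end{itemize}
\end{observation}

\begin{proof}[Proof of Observation~\ref{obs:basic}]
The first claim in (i) holds by definition. Next, $u_i\cdot D_i\geq0$ is a linear combination, with positive coefficients, of the numbers $D_i(U)$ for the upper sets $U\neq O$. If none of these numbers is positive, then all are zero and $D_i=0$.

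For (ii), take $w$ with the desired ranking and apply \eqref{eq:estimate} with large $S$.

For (iii), suppose that no object of $U$ remains at $i$'s turn. Each remaining object is then the top of another agent, who cannot have picked yet. So there are at most as many remaining objects as agents after $i$. This contradicts $m\geq n$.
\end{proof}

\begin{observation}\label{obs:tops}
Fix each agent's top, and let $T$ be the set of tops. If some profile with these tops is active, then at some active profile with these tops, an agent has an improvable upper set that is not contained in $T$.
\end{observation}

\begin{proof}[Proof of Observation~\ref{obs:tops}]
Suppose not. If all tops are distinct, RSD gives everyone her top and nobody is active. So $X=O\setminus T$ is nonempty. Among the active profiles with the given tops, choose one that minimizes the number of triples $(i,o,x)$ such that $i$ ranks $o\in T$ above $x\in X$.

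Let $i$ be active and let $U\subseteq T$ be an improvable upper set of hers. By Observation~\ref{obs:basic}(ii), she can keep her order on $U$, rank $X$ next and $T\setminus U$ last, and be active. By minimality, she already ranks $X$ directly after $U$. Therefore $U$ is her only improvable upper set, and $D_i(U)>0$. Applying Observation~\ref{obs:basic}(iii) to $U\cup X$ gives $D_{io}\geq0$ for $o\in T\setminus U$. Thus, $D_i(T)>0$ for each active agent, contradicting \eqref{eq:columns}.
\end{proof}

The \emph{pattern} of a profile lists how many agents share each top. For example, tops $a,a,b,c$ have pattern $(2,1,1)$. A pattern is \emph{inactive} if no profile with that pattern is active. As just noted, $(1,\ldots,1)$ is inactive.\medskip

\noindent\textbf{Step~1.} \emph{If $n=m$ or $n\leq3$, then the pattern $(2,1,\ldots,1)$ is inactive.}

By Observation~\ref{obs:tops}, it suffices to show that each improvable upper set lies in $T$. If $n=m$, there is just one object outside $T$. An upper set that contains it omits only tops of other agents, so it is not improvable.

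For $n\leq3$, note that an improvable set $U$ has $r_i(U)<1$, so the other agents can exhaust it. If $n=2$, the other agent takes only her top. If $n=3$, let the tops be $a,a,b$. Two agents with tops $a$ and $b$ take only these objects. The two agents with top $a$ take $a$ and one further object, while each upper set of the third agent contains $b$. In all cases, $U\subseteq T$.\medskip

\noindent\textbf{Step~2.} \emph{A pattern in which every top is shared is inactive if all patterns with more distinct tops are inactive.}

If an agent had an improvable upper set containing an object outside $T$, she could make that object her top and be active. This would increase the number of distinct tops. Hence, Observation~\ref{obs:tops} applies.\medskip

\noindent\textbf{Step~3.} \emph{Consider a pattern with exactly one shared top $a$. Suppose that every pattern obtained by changing the top of one agent with top $a$ is inactive. Then these agents have no improvable upper set other than possibly $\{a\}$, none of them is active, and $D_{ia}=0$ for each $i\in N$.}

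The first claim follows from Observation~\ref{obs:basic}(ii). Thus, an active agent with top $a$ has $D_{ia}>0$. Under RSD, every agent gets her top until $a$ is taken. So the other agents never receive $a$, and for them $D_{ia}\geq0$. The remaining claims follow from \eqref{eq:columns}.

In particular, if $n=m$ and Step~3 applies to the pattern $(n-1,1)$, then this pattern is inactive, because by \eqref{eq:columns} no agent can be the only active one.\medskip

\noindent\textbf{Step~4.} We now go through the patterns. For $n\leq2$, nothing remains after Step~1. For $n=3$, Step~1 covers $(2,1)$ and Step~2 covers $(3)$. For $n=4$, the patterns $(2,1,1)$, $(2,2)$, $(3,1)$, and $(4)$ are covered, in this order, by Steps~1, 2, 3, and~2.

For $n=5$, Step~1 covers $(2,1,1,1)$. Appendix~\ref{app:five} then shows that $(2,2,1)$ and $(3,1,1)$ are inactive. Finally, $(3,2)$, $(4,1)$, and $(5)$ are covered, in this order, by Steps~2, 3, and~2.
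\end{proof}

\section{Revisiting previous characterization and dominance results}\label{sec:previous}

\subsection{Characterizing Random Serial Dictatorship}

\citet{benzaquen2026} show that, among ordinal rules, our three properties characterize RSD when $n\leq3$ or $n=m=4$. Once intensities may be used, only the two-agent case survives, apart from trivial markets.

\begin{corollary}[\textbf{Uniqueness of RSD in the cardinal model}]\label{cor:unique}\ \\
RSD is the only rule that satisfies \textsl{strategy-proofness}, \textsl{ex-post efficiency}, and \textsl{equal treatment of equals} if and only if $n\leq2$ or $m=1$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
For $n\geq3$ and $m\geq2$, Theorems~\ref{th:menu} and~\ref{th:welfare}(a) provide another rule. The case $n=1$ is trivial. If $m=1$, all utility functions are equivalent, so each agent receives the object with probability $1/n$.

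Let $n=2\leq m$. If the tops differ, \textsl{ex-post efficiency} gives each agent her top. If both agents have top $a$, then one receives $a$ and the other her second object. Fix agent~2's report and consider agent~1's reports with top $a$. By \textsl{strategy-proofness}, reports with the same ranking give her the same probability of $a$. By \eqref{eq:estimate} with $U=\{a\}$ and $S\to\infty$, so do reports with different rankings. This probability is therefore the one she obtains by copying agent~2's report, which is $1/2$.
\end{proof}

\subsection{Dominating Random Serial Dictatorship}

Two earlier results provide ordinal rules that satisfy our three properties and dominate RSD in the sense of first-order stochastic dominance, and hence in our sense. \citet{benzaquen2026} do so when $n\geq m+2\geq4$ and when $4\leq n<m$. \citet[Theorem~1]{csaji2026} do so when $n>m\geq3$. If $m=1$, no rule can dominate RSD, because the probabilities of the single object add up to one. Theorem~\ref{th:dom} covers all remaining markets except the larger balanced ones.

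\begin{corollary}[\textbf{Optimality of RSD in the cardinal model}]\label{cor:dom}\ \\
Suppose that $n\neq m$ or $n\leq5$. Then RSD is dominated by a \textsl{strategy-proof} rule if and only if $n>m\geq2$ or $4\leq n<m$. In these cases, the dominating rule can be chosen to satisfy \textsl{ex-post efficiency} and \textsl{equal treatment of equals} as well.
\end{corollary}

The interim comparison leads to a different conclusion. By Theorem~\ref{th:welfare}(b), with independent uniform utilities RSD fails to be interim incentive efficient in the sense of \citet{holmstrom1983} in every balanced market with at least three agents. This remains true when the comparison is restricted to rules with our three properties. For three or four agents, the ordinal uniqueness results show that any improvement within this class must use intensities.

\section{Conclusion and open questions}\label{sec:conclusion}

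\textsl{Strategy-proofness} and \textsl{ex-post efficiency} do not force an allocation rule to ignore preference intensities. It is enough to let one randomly drawn agent select a lottery over her position in a Serial Dictatorship. The resulting rules can help everyone when rankings agree, and they can help every type on average.\medskip

In small balanced markets, however, somebody must lose at some profile. For example, let $O=\{a,b,c\}$, $n=3$, and $P=\{(\frac12,0,\frac12),(\frac14,\frac12,\frac14)\}$. Suppose that agent~1 has utilities $1,\frac34,0$ for $a,b,c$, that agent~2 has the ranking $a,c,b$, and that agent~3 has the ranking $b,c,a$. Agent~3 then receives $b$ with probability $19/24$, compared with $20/24$ under RSD, and she receives $c$ otherwise.\medskip

The main \textbf{open question} is whether such losses are unavoidable in all balanced markets. We have not been able to extend Theorem~\ref{th:dom}(b) to $n=m\geq6$. The last part of Appendix~\ref{app:five} relies on only two agents being active, which we cannot ensure in larger markets.\medskip

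A second \textbf{open question} is how much can be gained. In a Menu Serial Dictatorship, the intensities of only one agent are used in each draw. We do not know how close a \textsl{strategy-proof} and \textsl{ex-post efficient} rule with \textsl{equal treatment of equals} can come to \textsl{ex-ante efficiency} in large markets.

\appendix

\section{Proof of Theorem~\ref{th:dom}, Case~(b), for five agents}\label{app:five}

Let $n=m=5$ and $O=\{a,b,c,d,e\}$. We keep the notation of the proof in Section~\ref{sec:results}. By Step~1 there, all patterns with at least four distinct tops are inactive.

\begin{proof}[\textbf{Proof that the pattern $(2,2,1)$ is inactive}]\ \\
Suppose that some profile with tops $a,a,b,b,c$ is active, and let $k$ be the agent with top $c$. At profiles with these tops, an improvable upper set of an agent $i\neq k$ contains neither $d$ nor $e$, since otherwise she could create an active profile with four distinct tops. By Observation~\ref{obs:basic}(iii), an improvable upper set of $k$ does not contain both $d$ and $e$.

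By Observations~\ref{obs:tops} and~\ref{obs:basic}(ii), there is an active profile with these tops at which $k$ ranks one of these two objects second, say $d$. Among all such active profiles, choose one that minimizes
\[
\sum_{i\in N}\rank_i(e)-\sum_{i\neq k}\rank_i(c),
\]
where rank~1 is the best.

Let $i\neq k$ be active, and let $U$ be an improvable upper set of hers. She can keep her top, rank $e$ directly after $U$, and rank $c$ last in $U$ if $c\in U$ and last overall otherwise. By Observation~\ref{obs:basic}(ii) and minimality, her ranking already has this form. Hence, $U$ is her only improvable upper set, and $D_i(U)>0\geq D_i(U\cup\{e\})$. This gives $D_{ie}<0$.

We also have $D_{ic}\geq0$. If $c\in U$, this follows from $D_i(U\setminus\{c\})\leq0<D_i(U)$. If $c\notin U$, it follows from Observation~\ref{obs:basic}(iii). These conclusions hold at every active profile with the same rankings, because such a profile is also a minimizer.

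If $\{c\}$ were improvable for $k$, Observation~\ref{obs:basic}(ii) would give a profile with the same rankings and $D_{kc}>0$, contradicting \eqref{eq:columns}. So each improvable upper set of $k$ contains $d$ and omits $e$. By minimality, $e$ is ranked directly after it. As before, $D_{ke}<0$ if $k$ is active. Thus, $\sum_iD_{ie}<0$, contradicting \eqref{eq:columns}.
\end{proof}

The remaining pattern leaves only two agents who can be active. \citet[Proposition~4]{csaji2026} rule out ordinal improvements that are confined to two agents across all their reports. Here, the two agents may use intensities, and we know that the others are inactive only as long as these two have unshared tops.

\begin{proof}[\textbf{Proof that the pattern $(3,1,1)$ is inactive}]\ \\
Fix three agents with top $a$, and call the other two $k$ and $l$. A profile is \emph{admissible} if the three agents have top $a$, while $k$ and $l$ have distinct tops other than $a$. Since $(2,2,1)$ and $(2,1,1,1)$ are inactive, Step~3 applies. Together with \eqref{eq:columns}, it gives $D_k=-D_l$ and $D_{ka}=0$ at admissible profiles. Hence, if $k$ and $l$ report $u_k$ and $u_l$, then
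\begin{equation}\label{eq:sum}
u_k\cdot D_k+u_l\cdot D_l=(u_k-u_l)\cdot D_k,
\end{equation}
and both terms on the left are nonnegative.

We also use the envelope formula. Fix the reports of all agents other than $l$, a utility function $v$, and an object $o$. Let $l$ report $v+t\one_{\{o\}}$, which is a utility function for all but finitely many $t$. Let $\Gamma(t)\geq0$ be her gain over RSD. Under a \textsl{strategy-proof} rule, her expected utility is a maximum of affine functions of $t$. It therefore extends to a convex function of $t$, of which her probability of $o$ is a subgradient. Applying this to $\varphi$ and to RSD, we see that $\Gamma$ extends continuously to all $t$, and that
\begin{equation}\label{eq:envelope}
\Gamma(t')-\Gamma(t)=\int_t^{t'}D_{lo}(s)\,ds.
\end{equation}
Moreover, $D_{lo}$ is nondecreasing on each interval on which $l$'s ranking is constant.\medskip

\noindent\textbf{Step~A.} \emph{At an admissible profile, neither $k$ nor $l$ receives her top with a higher probability than under RSD.}

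Suppose that $k$ has top $b$ and $D_{kb}>0$, and let $v$ be $l$'s report. By \eqref{eq:estimate}, for large $S$ the report $u_k=v+S\one_{\{b\}}$ has top $b$ and also yields $D_{kb}>0$. Fix this report, and let $l$ report $v+t\one_{\{b\}}$ with $t\leq0$. These profiles are admissible.

The right side of \eqref{eq:sum} equals $(S-t)D_{kb}$. Hence, $D_{lb}=-D_{kb}\leq0$ throughout. Also, $D_{lb}<0$ at $t=0$ and, by monotonicity, for negative $t$ close to $0$. By \eqref{eq:envelope}, $\Gamma(t)>0$ for all $t<0$.

For sufficiently negative $t$, however, $l$ ranks $b$ last. Observation~\ref{obs:basic}(iii) then gives $D_{lb}\geq0$, so $D_{kb}=0$. By \eqref{eq:sum}, $\Gamma(t)=0$, a contradiction. The argument for $l$ is symmetric.\medskip

\noindent\textbf{Step~B.} Suppose that some admissible profile is active. By Observation~\ref{obs:tops} and Step~3, there is an admissible profile at which $k$ or $l$, say $k$, has an improvable upper set $U$ containing an object that is nobody's top. Let $v$ be $l$'s report at this profile. Name the objects so that $k$ has top $b$, agent $l$ has top $c$, and $d\in U$. By Observation~\ref{obs:basic}(iii), $e\notin U$.

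By Observation~\ref{obs:basic}(ii), $k$ has a report with top $b$, upper set $U$, and last object $e$ at which $D_k(U)>0$. At that report, $D_{ka}=0$, and $D_{kc}=-D_{lc}\geq0$ by Step~A. Hence,
\[
\eta:=D_k(O\setminus\{e\})>0.
\]

Choose $S>0$ such that $w=v+S\one_{\{b\}}$ is a utility function with top $b$. Let $k$ report $u_k=w+K\one_{O\setminus\{e\}}$, where $K$ is large enough for $e$ to be last. Let $l$ report $v+t\one_{\{e\}}$ with $t\geq0$. Her top is $c$ for $t<t^*:=v(c)-v(e)$ and $e$ for $t>t^*$, so these profiles are admissible.

At $t=0$, \eqref{eq:estimate} gives $D_{le}=D_k(O\setminus\{e\})\geq\eta-|w|/K$. By monotonicity, this bound holds on an interval $[0,\delta]$ on which $l$'s ranking is constant, where $0<\delta<t^*$ depends only on $v$. For every $t$, the inequality $u_k\cdot D_k\geq0$ gives $D_{le}\geq-|w|/K$. Thus, by \eqref{eq:envelope},
\[
\Gamma(t^*)\ \geq\ \delta\eta-t^*|w|/K,
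\]
which is positive for large $K$. By continuity, $\Gamma(t)>0$ for some $t>t^*$.

At that profile, $k$ has top $b$ and $l$ has top $e$. By Step~A, the right side of \eqref{eq:sum} equals
\[
S\,D_{kb}+(K+t)\,D_{le}\ \leq\ 0.
\]
The left side is at least $\Gamma(t)>0$, a contradiction.
\end{proof}

\end{document}
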